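# A short proof of the determinant formula for the multidimensional Evans function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cox, Latushkin and Sukhtayev showed that a regularized determinant of a ratio of Dirichlet-to-Robin maps counts, with algebraic multiplicity, the eigenvalues of non-selfadjoint elliptic operators on a Lipschitz domain. We give a short proof. After normalization at one point, the Robin-to-Dirichlet map is similar to a restriction of a quotient of two *linear* pencils, so the multiplicities can be read off from Weierstrass products. The proof uses no boundary regularity, unique continuation, Jordan chains of nonlinear pencils or Gohberg–Sigal theory. It also removes all smoothness, symmetry and reality assumptions on the coefficients.

## 1. The theorem

Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain. Write $V=H^1(\Omega)$ and $H^{\pm1/2}=H^{\pm1/2}(\partial\Omega)$. Let $\gamma:V\to H^{1/2}$ be the trace, and let
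$$j:V\to L^2(\Omega),\qquad \iota:H^{1/2}\to L^2(\partial\Omega)$$
be the inclusions. Dual spaces consist of antilinear functionals, and $L^2$ spaces are identified with their duals. We write $\mathcal B_p$ for the Schatten classes, $\det_p$ for the regularized determinant, $\rho$ for the resolvent set and $m_a$ for algebraic multiplicity.

Consider
$$Lu=-\operatorname{div}(a\nabla u+du)+b\cdot\nabla u+qu$$
with complex $L^\infty$ coefficients, where $\operatorname{Re}(a(x)\xi\cdot\bar\xi)\ge c|\xi|^2$ for some $c>0$ and all $\xi\in\mathbb C^n$. Its form is
$$\Phi(u,v)=\int_\Omega (a\nabla u+du)\cdot\nabla\bar v+(b\cdot\nabla u+qu)\bar v .$$
For $u\in V$ with $Lu\in L^2(\Omega)$, the conormal derivative $\gamma_Nu\in H^{-1/2}$ is defined by Green's formula
$$\Phi(u,v)=(Lu,v)_{L^2}+\langle\gamma_Nu,\gamma v\rangle,\qquad v\in V .$$

Given a compact operator $\Theta:H^{1/2}\to H^{-1/2}$, call $Bu=\gamma_Nu+\Theta\gamma u$ the *Robin data* of $u$. Let $L^D$ and $L^\Theta$ be the realizations of $L$ in $L^2(\Omega)$ with boundary conditions $\gamma u=0$ and $Bu=0$. The Robin-to-Dirichlet and Dirichlet-to-Robin maps are
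$$N(\lambda):Bu\mapsto\gamma u\quad(\lambda\in\rho(L^\Theta)),\qquad M(\lambda):\gamma u\mapsto Bu\quad(\lambda\in\rho(L^D)),$$
where $u\in V$ runs over the solutions of $Lu=\lambda u$.

Let $\hat L,\hat\Theta$ be a second such pair, and mark the objects attached to it with hats. Put
$$E(\lambda)=\hat M(\lambda)N(\lambda),\qquad \lambda\in U:=\rho(L^\Theta)\cap\rho(\hat L^D).$$

**Theorem 1.** *Suppose that $a=\hat a$, and that $\Theta=\iota^*\theta$ and $\hat\Theta=\iota^*\hat\theta$ with $\theta,\hat\theta:H^{1/2}\to L^2(\partial\Omega)$ bounded. Let $p>2(n-1)$.*

*(i) $E(\lambda)-I\in\mathcal B_p(H^{-1/2})$ for every $\lambda\in U$.*

*(ii) If $p$ is an integer, then $\mathcal E=\det_pE$ is holomorphic on $U$.*

*(iii) For such $p$ and every $\lambda_0\in\mathbb C$, there is a function $\varphi$, meromorphic near $\lambda_0$, such that $\mathcal E(\lambda)=(\lambda-\lambda_0)^\nu e^{\varphi(\lambda)}$ in a punctured neighbourhood of $\lambda_0$. Here*
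$$\nu=m_a(\lambda_0,L^D)-m_a(\lambda_0,\hat L^D)+m_a(\lambda_0,\hat L^{\hat\Theta})-m_a(\lambda_0,L^\Theta).$$
*In particular, $\mathcal E'/\mathcal E$ has residue $\nu$ at $\lambda_0$.*

### Previous work

Theorem 1 is the main result of Cox, Latushkin and Sukhtayev [5, Theorem 1.3]. They assume in addition that $a$ is real, symmetric and Lipschitz, and that $d-\hat d$ is Lipschitz. To my knowledge theirs is the only proof in the literature. It occupies Sections 4–6 of [5] and has four parts:

1. Boundary regularity theory gives (i).
2. Auxiliary boundary conditions, chosen for each $\lambda_0$, split $E$ into four factors. This part relies on unique continuation.
3. The Jordan chains of three kinds of nonlinear boundary pencils are matched with those of the differential operators, extending Behrndt and ter Elst [2].
4. The Gohberg–Sigal normal form [7] is applied to each factor, and the results are recombined.

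There are related results in more special settings. For Schrödinger operators, Gesztesy, Mitrea and Zinchenko [6] reduce ratios of Birman–Schwinger determinants to the boundary, and Behrndt, Gesztesy, Holden and Nichols [3] prove an index formula for the Dirichlet-to-Robin map. Malamud and Neidhardt [9] express trace class perturbation determinants for extensions of a symmetric operator through Weyl functions.

### What is new

The contribution of this paper is the proof in Section 3, which needs none of the four parts above. Its core is the elementary pair of identities (5), a variational counterpart of the link between Weyl functions and perturbation determinants in [9]. The proof gives Theorem 1 without the additional assumptions of [5]. It also gives a single formula (10), valid in the whole plane, in place of the local formulas (iii).

Section 4 is a supplement and is not needed for Theorem 1. It determines exactly when the exponent can be lowered to a given $p>n-1$.

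## 2. Tools

Besides basic functional analysis, including the Lax–Milgram lemma, we use these textbook facts.

* The trace $\gamma$ is bounded and onto, with kernel $H^1_0(\Omega)$, and there is a bounded extension operator $V\to H^1(\mathbb R^n)$. See [10].
* If $T$ is compact, then $(I-\lambda T)^{-1}$ is meromorphic on $\mathbb C$.
* For $p\ge1$, the class $\mathcal B_p$ is a Banach ideal, closed under adjoints, in which finite rank operators are dense. Hölder's inequality holds, and the eigenvalues of an operator in $\mathcal B_p$ are $p$-summable. See [11, Chapters 1–2].
* For an integer $p\ge1$ and $X\in\mathcal B_p$, one defines
$$\det\nolimits_p(I+X)=\prod_k(1+\mu_k)e^{-\ell(\mu_k)},\qquad \ell(z)=\sum_{i=1}^{p-1}\frac{(-1)^{i-1}z^i}{i},\tag{1}$$
where the $\mu_k$ are the nonzero eigenvalues of $X$, repeated by algebraic multiplicity. This determinant is continuous on $\mathcal B_p$, holomorphic along holomorphic $\mathcal B_p$-valued families, and nonzero when $I+X$ is invertible. See [11, Chapter 9] and [12, §1.7].

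We also use the following observation.

**Restriction principle.** *If the range of a bounded operator $T$ lies in a subspace $W$, then $T$ and $T|_W$ have the same nonzero eigenvalues, with the same algebraic multiplicities.*

Indeed, if $(T-\mu)^kx=0$ and $\mu\ne0$, then expanding the power shows that $x\in\operatorname{ran}T$.

The next two lemmas are known, and versions of both are also used in [5]. We include their proofs.

**Lemma 2.** *We have $j\in\mathcal B_r$ for $r>n$. If $n\ge2$, then $\iota\in\mathcal B_r$ for $r>2(n-1)$.*

*Proof.* On the torus $\mathbb T^m$, the inclusion $H^s\to L^2$ is diagonal in the Fourier basis, with singular values $(1+|k|^2)^{-s/2}$, $k\in\mathbb Z^m$. So it lies in $\mathcal B_r$ for $r>m/s$. By extension and cutoff, $j$ factors through this inclusion with $(m,s)=(n,1)$. The charts and partition of unity that define $H^{1/2}(\partial\Omega)$ write $\iota$ as a finite sum of maps that factor through it with $(m,s)=(n-1,\tfrac12)$. ∎

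Call an operator function $F$ *admissible* if $F-I$ is a meromorphic $\mathcal B_p$-valued function on $\mathbb C$. Products of admissible functions are admissible. For scalar functions, write $f\sim g$ if $f=e^\varphi g$ outside a discrete set, with $\varphi$ meromorphic on $\mathbb C$.

**Lemma 3** (product formula [4]). *If $p\ge1$ is an integer and $F_1,F_2$ are admissible, then*
$$\det\nolimits_p(F_1F_2)\sim\det\nolimits_pF_1\cdot\det\nolimits_pF_2 .$$

*Proof.* We follow Koutsonikos-Kouloumpis and Lesch [8]. In noncommuting variables, write
$$\ell(x)+\ell(y)-\ell(x+y+xy)=\sum_{k\ge1}Z_k(x,y),$$
a finite sum with $Z_k$ homogeneous of degree $k$. For finite rank $X,Y$, definition (1) and the multiplicativity of the ordinary determinant give
$$\det\nolimits_p\big((I+X)(I+Y)\big)=\det\nolimits_p(I+X)\,\det\nolimits_p(I+Y)\,\exp\sum_k\operatorname{tr}Z_k(X,Y).\tag{2}$$
Replace $X,Y$ by $tX,tY$. Since $(1+z)e^{-\ell(z)}=1+O(z^p)$, all three determinants are $1+O(t^p)$ as $t\to0$. Hence $\operatorname{tr}Z_k(X,Y)=0$ for $k<p$, and the sum in (2) can be restricted to $k\ge p$.

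By Hölder's inequality, the trace of a product of at least $p$ factors is a bounded multilinear form on $\mathcal B_p$. So the restricted formula extends by density to all $X,Y\in\mathcal B_p$, and its exponent is meromorphic whenever $X$ and $Y$ are. ∎

## 3. Proof of Theorem 1

If $n=1$, the boundary spaces are finite dimensional and (i) is trivial. So in every dimension we may assume
$$p\ge1,\qquad p>n/2.\tag{3}$$
Statements about determinants are made for integer $p$. Steps 1–3 use only (3) and the compactness of $\Theta$, and they apply equally to $\hat L,\hat\Theta$.

### Step 1. Normalization at $\lambda=0$

Define $A:V\to V^*$ by $\langle Au,v\rangle=\Phi(u,v)+\langle\Theta\gamma u,\gamma v\rangle$. For $u\in V$, $f\in L^2(\Omega)$ and $g\in H^{-1/2}$, Green's formula says that
$$Lu=f\ \text{ and }\ Bu=g\quad\Longleftrightarrow\quad Au=j^*f+\gamma^*g.\tag{4}$$

For each $\varepsilon>0$ we have $\|\Theta\gamma u\|\le\varepsilon\|u\|_V+C_\varepsilon\|u\|_{L^2}$. Otherwise there would be unit vectors $u_k\in V$ with $\|\Theta\gamma u_k\|>\varepsilon$ that tend to $0$ in $L^2$, hence weakly in $V$, contrary to the compactness of $\Theta$. Ellipticity and Young's inequality now give
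$$\operatorname{Re}\langle Au,u\rangle\ge\tfrac c2\|u\|_V^2-C\|u\|_{L^2}^2 .$$
Adding the same constant to $q$ and $\hat q$ merely translates $\lambda$. We may therefore assume that $A$ and $\hat A$ are coercive, and hence invertible.

Let $K=\{u\in V:Lu=0\}$, a closed subspace of $V$. By (4), we have $(L^\Theta)^{-1}=A^{-1}j^*$, and
$$G=A^{-1}\gamma^*:H^{-1/2}\to K$$
is an isomorphism. It sends $g$ to the element of $K$ with Robin data $g$.

Lax–Milgram on $H^1_0(\Omega)$ gives a bounded map $P:V^*\to H^1_0(\Omega)$ such that $\Phi(P\psi,v)=\langle\psi,v\rangle$ for all $v\in H^1_0(\Omega)$. Thus $(L^D)^{-1}=Pj^*$. Moreover, for $w\in V$, the function $w-PAw$ is the unique element of $K$ with trace $\gamma w$. So $N(0)=\gamma G$ is an isomorphism, with inverse $M(0)$.

For any $\lambda$ in the relevant resolvent set, subtracting the solution for $\lambda=0$ reduces the Robin or Dirichlet problem to one with zero boundary data. So $N(\lambda)$ and $M(\lambda)$ are well defined.

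### Step 2. Two linear pencils

Restrict the two inverses to $V$:
$$R_\Theta=A^{-1}j^*j,\qquad R_D=Pj^*j .$$
Both lie in $\mathcal B_p(V)$, by Lemma 2, Hölder's inequality and (3).

Let $\bullet$ stand for $\Theta$ or $D$. The operator $(L^\bullet)^{-1}$ is compact on $L^2(\Omega)$ and has range in $V$. By the restriction principle, the nonzero eigenvalues of $R_\bullet$ are the reciprocals of the eigenvalues $\lambda_k$ of $L^\bullet$, with the same algebraic multiplicities. Hence $I-\lambda R_\bullet$ is invertible exactly for $\lambda\in\rho(L^\bullet)$, and
$$\Delta_\bullet(\lambda):=\det\nolimits_p(I-\lambda R_\bullet)=\prod_k\Big(1-\frac{\lambda}{\lambda_k}\Big)e^{-\ell(-\lambda/\lambda_k)} .$$
This is a Weierstrass product with $\sum_k|\lambda_k|^{-p}<\infty$. So $\Delta_\bullet$ is entire and vanishes at each $\lambda_0$ to order exactly $m_a(\lambda_0,L^\bullet)$.

### Step 3. The boundary maps as quotients of these pencils

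Let $u\in V$ satisfy $Lu=\lambda u$. Then $u-\lambda R_\Theta u$ lies in $K$ and has the same Robin data as $u$. Likewise, $u-\lambda R_Du$ lies in $K$ and has the same trace as $u$, so its Robin data are $M(0)\gamma u$. That is,
$$\boxed{\ (I-\lambda R_\Theta)u=G\,Bu,\qquad (I-\lambda R_D)u=G\,M(0)\gamma u.\ }\tag{5}$$

For $\lambda\in\rho(L^\Theta)$, put
$$F_N(\lambda)=M(0)N(\lambda),\qquad S(\lambda)=(I-\lambda R_D)(I-\lambda R_\Theta)^{-1}.$$
Given $g\in H^{-1/2}$, apply (5) to the solution with $Bu=g$. Eliminating $u$ gives $SGg=GF_Ng$.

The function
$$S(\lambda)-I=\lambda(R_\Theta-R_D)(I-\lambda R_\Theta)^{-1}$$
is meromorphic in the $\mathcal B_p$ norm and holomorphic on $\rho(L^\Theta)$. Its values have range in $K$, because $LR_\Theta v=v=LR_Dv$ for all $v\in V$. Therefore
$$F_N-I=G^{-1}(S-I)|_K\,G .$$
So $F_N$ is admissible and holomorphic on $\rho(L^\Theta)$, and the restriction principle gives $\det_pF_N=\det_pS$. Applying Lemma 3 to $S(\lambda)(I-\lambda R_\Theta)=I-\lambda R_D$, we obtain
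$$\det\nolimits_pF_N\sim\Delta_D/\Delta_\Theta.\tag{6}$$

For $\lambda\in\rho(L^D)$, put $F_M(\lambda)=M(\lambda)N(0)$. Applying (5) to the solution with $\gamma u=N(0)g$ gives
$$(I-\lambda R_\Theta)(I-\lambda R_D)^{-1}Gg=GF_M(\lambda)g .$$
The same argument, with $R_\Theta$ and $R_D$ exchanged, shows that $F_M$ is admissible and holomorphic on $\rho(L^D)$, and that
$$\det\nolimits_pF_M\sim\Delta_\Theta/\Delta_D.\tag{7}$$

### Step 4. The operator $E(0)$

Since $N(0)=\gamma A^{-1}\gamma^*$, we have
$$E(0)-I=\hat M(0)\big(N(0)-\hat N(0)\big)=\hat M(0)\,\gamma\hat A^{-1}(\hat A-A)A^{-1}\gamma^*.\tag{8}$$
The principal parts cancel in $\hat A-A$, because $a=\hat a$. Thus
$$\hat A-A=j^*X+Yj+\gamma^*(\hat\Theta-\Theta)\gamma,\tag{9}$$
where the bounded operators $X:V\to L^2(\Omega)$ and $Y:L^2(\Omega)\to V^*$ are given by
$$Xu=(\hat b-b)\cdot\nabla u+(\hat q-q)u,\qquad \langle Yf,v\rangle=\int_\Omega f\,(\hat d-d)\cdot\nabla\bar v .$$
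Each term in (9) has a factor $j$, $j^*$ or $\iota^*$. If $n\ge2$, then $p>2(n-1)\ge n$, so Lemma 2 gives $E(0)-I\in\mathcal B_p$. For $n=1$ this inclusion is trivial. Also, $E(0)$ is invertible, so $\det_pE(0)\ne0$.

### Step 5. Conclusion

Since $\hat N(0)\hat M(0)=I$ and $N(0)M(0)=I$, we have
$$E(\lambda)=\hat F_M(\lambda)\,E(0)\,F_N(\lambda),\qquad\lambda\in U .$$
All three factors are admissible and holomorphic on $U$. This proves (i) and (ii). By Lemma 3, (6) and (7), there is a function $\psi$, meromorphic on $\mathbb C$, such that
$$\boxed{\ \mathcal E=e^{\psi}\,\frac{\Delta_D\,\hat\Delta_{\hat\Theta}}{\hat\Delta_D\,\Delta_\Theta}\ }\tag{10}$$
outside a discrete set.

By Step 2, on a small disc about $\lambda_0$ the fraction equals $(\lambda-\lambda_0)^\nu$ times a holomorphic function without zeros. That function has a holomorphic logarithm, and adding it to $\psi$ gives $\varphi$. Finally, $\mathcal E'/\mathcal E=\nu/(\lambda-\lambda_0)+\varphi'$, and a derivative has residue zero. This proves (iii). ∎

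## 4. Supplement: smaller exponents

In [5, Remark 1.5 and Proposition 6.2], the range of exponents is improved to $p>n-1$ under further assumptions: a $C^{1,1}$ boundary, Lipschitz coefficients, and boundary operators of the form $\iota^*\iota\beta$ with $\beta$ bounded on $H^{1/2}$. In our proof only Step 4 needs to change, and no smoothness is required.

**Theorem 4.** *Let $n\ge2$, $a=\hat a$ and $p>n-1$, and let $\Theta,\hat\Theta$ be compact. If $\hat\Theta-\Theta\in\mathcal B_p$, then conclusions (i)–(iii) of Theorem 1 hold. Otherwise $E(\lambda)-I\notin\mathcal B_p$ for every $\lambda\in U$.*

By Lemma 2 and Hölder's inequality, the condition holds for the boundary operators just mentioned. It also holds for classical Robin conditions $\iota^*\beta\iota$ with $\beta\in L^\infty(\partial\Omega)$.

We keep the normalization of Step 1. The next lemma combines the Caccioppoli and Poincaré inequalities, a device used for interior approximation of solutions by Bebendorf and Hackbusch [1].

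**Lemma 5.** *For $n\ge2$, the $k$-th singular value of $j|_K:K\to L^2(\Omega)$ is $O(k^{-1/(n-1)})$.*

*Proof.* Write $\|\cdot\|$ for the $L^2(\Omega)$ norm, and let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. For $u\in K$ we have $\delta^2u\in H^1_0(\Omega)$, so
$$0=\operatorname{Re}\Phi(u,\delta^2u)\ge c\|\delta\nabla u\|^2-C\|\delta\nabla u\|\,\|u\|-C\|u\|^2 .$$
Hence there is a fixed $\varepsilon>0$ with $\varepsilon\|\delta\nabla u\|\le\frac12\|u\|$ for all $u\in K$.

Fix a cube $Q_0\supset\overline\Omega$ and a bounded linear extension $u\mapsto\tilde u\in H^1(Q_0)$. Let $0<h<1$. Starting from $Q_0$, repeatedly divide into $2^n$ equal cubes every cube $Q$ with
$$\operatorname{diam}Q>\max\{h,\ \varepsilon\operatorname{dist}(Q,\partial\Omega)\}.$$
A divided cube of diameter $t$ has $t>h$ and lies within distance $(1+1/\varepsilon)t$ of $\partial\Omega$. This neighbourhood of the Lipschitz boundary has volume $O(t)$, so there are $O(t^{1-n})$ such cubes. Summing over the dyadic values of $t$ shows that the final partition has $O(h^{1-n})$ cubes.

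Suppose that $u\in K$ and that $\tilde u$ has mean zero on each final cube $Q$. Poincaré's inequality gives $\|\tilde u\|_{L^2(Q)}\le(\operatorname{diam}Q)\|\nabla\tilde u\|_{L^2(Q)}$. A final cube that meets $\Omega$ either has diameter at most $h$, or lies in $\Omega$ and satisfies $\operatorname{diam}Q\le\varepsilon\delta$ on $Q$. Therefore
$$\|u\|^2\le h^2\|\nabla\tilde u\|_{L^2(Q_0)}^2+\varepsilon^2\|\delta\nabla u\|^2\le Ch^2\|u\|_V^2+\tfrac14\|u\|^2 .$$
So $j$ has norm $O(h)$ on a subspace of $K$ of codimension $O(h^{1-n})$. The min–max principle finishes the proof. ∎

*Proof of Theorem 4.* By Lemma 5, $jA^{-1}\gamma^*=jG\in\mathcal B_p$. The operator $\hat A^*$ comes from the adjoint form, which is coercive and of the same type. Hence also
$$\gamma\hat A^{-1}j^*=\big(j(\hat A^*)^{-1}\gamma^*\big)^*\in\mathcal B_p .$$
Substituting (9) into (8) now gives
$$E(0)-I\equiv(\hat\Theta-\Theta)N(0)\pmod{\mathcal B_p}.$$
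Since $N(0)$ is invertible, $E(0)-I\in\mathcal B_p$ if and only if $\hat\Theta-\Theta\in\mathcal B_p$.

Condition (3) holds, so Steps 1–3 apply. If $\hat\Theta-\Theta\in\mathcal B_p$, then Step 5 gives (i)–(iii). In any case, the factorization $E=\hat F_ME(0)F_N$ shows that $E(\lambda)-E(0)\in\mathcal B_p$ for all $\lambda\in U$, which gives the last assertion. ∎
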